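\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Minimax Estimation of the Trial Hazard Ratio from Case-Crossover Data under Effect Heterogeneity, Time Trends and Unmeasured Time-Varying Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The case-crossover design studies transient treatments using only the treatment histories of people who had the outcome. Shahn, Hern\'an and Robins showed that its usual estimator approximates the hazard ratio of a randomized trial when the effect is constant, the outcome is rare, treatment has no time trend and confounding does not vary over time. They advised caution in using it for point estimation. We show that the design can recover the trial hazard ratio when all four conditions fail, provided that treatment switches quickly and individual hazards change slowly. Suppose treatment switches on time scale $h$, each level occupies at least a fraction of order $\kappa$ of the time, and individual hazards have size $\Lambda$ and smoothness $s$. Then the minimax error with $n$ cases is of exact order $(\kappa n)^{-1/2}+h^s+\Lambda h$. A ratio of weighted case counts attains this rate, with each weight computed from the case's own past treatments. The last two terms cannot be reduced even by observing an infinite cohort. We also give confidence intervals, and conditions under which the estimator is as precise as inverse probability weighting with the unobserved individual treatment probabilities.
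\end{abstract}

\section{Introduction}

The case-crossover design (Maclure, 1991) compares a person's treatment at the moment of an acute outcome with the same person's treatment at earlier moments. It needs no data on people who remain healthy, and it promises control of confounders that nobody has measured. In a well-known application, Mittleman et al. (1993) asked patients with myocardial infarction (MI) about recent heavy exertion and estimated a relative risk of 5.9. The estimate was 107 among those who seldom exercised and 2.4 among those who exercised regularly. We use this study as a running example. We consider the outcome-censored design, in which nothing is observed after the first outcome.

Shahn, Hern\'an and Robins (2023), henceforth SHR, gave the design a counterfactual analysis. They proposed as its target the hazard ratio of a trial that randomizes treatment among current survivors. They proved that the Mantel-Haenszel estimator approximates this target if the effect of treatment is transient and: (a) the hazard ratio is the same for all subjects and times; (b) treatment has no time trend; (c) there is no post-baseline or time-modified confounding; and (d) the outcome is rare at every level of its unobserved causes. They also showed that failure of (a) or (d) can produce substantial bias, and the MI study plainly violates (a). Their analysis concerns one estimator. It leaves open whether case-crossover data contain the answer to the trial's question at all.

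Earlier work addresses some of these conditions. Time trends can be estimated from controls or future cases, if these share the trend of the cases (Suissa, 1995; Greenland, 1996; Wang et al., 2011). They can also be handled by using time after the outcome, when treatment then is observable and unaffected by the outcome (Navidi, 1998; Lumley and Levy, 2000; Denz et al., 2026). Farrington, Whitaker and Hocine (2009) allow the outcome to censor treatment in a multiplicative model with a shared age effect. Vines and Farrington (2001) and Kubota et al. (2021) study serial dependence of treatment. All of these methods estimate an effect parameter that is common to subjects with the same measured covariates. For panel data on a whole population, Chernozhukov et al. (2013) allow heterogeneous effects under time homogeneity, and Blackwell and Yamauchi (2021) estimate unit-specific treatment probabilities under time-constant unmeasured confounding. We know of no case-only estimator of the trial hazard ratio that dispenses with (a)--(d) together.

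Here we replace (a)--(d) by a separation of time scales, and we determine how accurately the trial hazard ratio can then be estimated. Treatment is only required to keep switching, on a time scale $h$. Each subject has two unknown hazard functions, of size $\Lambda$ and smoothness $s$, which may depend on the treatment path in any way. We prove that the minimax error is of order
\[
(\kappa n)^{-1/2}+h^s+\Lambda h ,
\]
where $n$ is the number of cases and $\kappa$ measures the share of time spent at the rarer treatment level. The three terms are sampling error, confounding within one treatment spell, and depletion of susceptible subjects within one treatment spell.

The construction draws on ideas from other areas. Waiting times estimate inverse probabilities, as in inverse sampling (Haldane, 1945) and the recurrence theorem of Kac (1947). An error whose repeated integrals are bounded is nearly orthogonal to smooth functions, which is the principle of sigma-delta quantization (Daubechies and DeVore, 2003). A chain of integrators can be stabilized by a control that acts only intermittently (Chitour and Sigalotti, 2010). We need a stochastic version of the last fact, uniform in $\kappa$, and prove it directly.

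Section 2 describes the data and the estimator, and Section 3 the estimand. Section 4 states the assumptions and main results. Section 5 examines depletion of susceptibles and gives guarantees that do not require smooth hazards. Section 6 concludes. Proofs are in the appendices.

\section{Data Generating Process}

\subsection{Notation}

We work in continuous time and scale follow-up to $[0,1]$. Subjects in the underlying cohort are independent and identically distributed. Each has an unobserved baseline variable $V$, and we write $P_v$ and $E_v$ for probability and expectation given $V=v$.

Let $A=(A_t)_{t\ge0}$ be the binary treatment path that the subject would follow if the outcome never occurred. It is right-continuous, with finitely many jumps in bounded intervals. Write $\bar A_t=(A_u)_{0\le u\le t}$, and let $N_a(t)=\int_0^t\ind\{A_u=a\}\,du$ be the time spent at level $a$.

Each subject also has two nonnegative random functions $\lambda^0(t)$ and $\lambda^1(t)$, the hazards without and with treatment at time $t$. They reflect all of the subject's unmeasured risk factors, baseline or post-baseline. The counterfactual outcome time under a treatment path $\bar a$ is
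\begin{equation}\label{cf}
T^{\bar a}=\inf\Big\{t\in[0,1]:\int_0^t\lambda^{a_u}(u)\,du\ge\mathcal E\Big\},
\end{equation}
where $\inf\emptyset=\infty$ and $\mathcal E$ is a unit exponential variable independent of $(V,A,\lambda^0,\lambda^1)$. The factual time is $T=T^A$. This formalizes consistency and the transience of the effect. Given $(V,A,\lambda^0,\lambda^1)$, the density of $T$ on $[0,1]$ is
\[
\lambda^{A_t}(t)S(t),\qquad S(t)=\exp\Big\{-\int_0^t\lambda^{A_u}(u)\,du\Big\}.
\]
We assume no independence between $A$ and $(\lambda^0,\lambda^1)$, either marginally or given $V$.

The \emph{case-crossover data} are $n$ independent draws of $(T,\bar A_T)$ given $T\le1$, and $E_c$ denotes expectation given $T\le1$. The \emph{cohort data} on a subject are $\ind\{T\le1\}$, $T\wedge1$ and $\bar A_{T\wedge1}$.

\subsection{A Weighted Case-Crossover Design}

Fix a smooth probability density $\varphi$ with compact support in $(0,1)$. It specifies the part of follow-up that is of interest. Choose an order $r\ge1$, tuning constants $b,\eps>0$, and a look-back time $W\in(0,\infty]$. The estimator is computed as follows.

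\begin{itemize}
\item For a case with $A_T=a$, set $B_t=\ind\{A_t=a\}$ and $\sigma=\max(T-W,0)$.
\item Starting from $y_0(\sigma)=\dots=y_{r-1}(\sigma)=0$, solve on $[\sigma,T]$ the linear system
\begin{equation}\label{system}
y_j'(t)=\frac{1-B_t\,y_0(t)}{b}+\eps\sum_{i=j+1}^{r-1}y_i(t),\qquad j=0,\dots,r-1 .
\end{equation}
Put $w=y_0$. The weight of the case is $w(T)$.
\item Set $X_a=\varphi(T)\ind\{A_T=a\}w(T)$ for $a=0,1$. Indexing cases by $i$, compute
\begin{equation}\label{estimator}
\hat\rho=\frac{\sum_{i=1}^nX_{1i}}{\sum_{i=1}^nX_{0i}},
\end{equation}
with $\hat\rho=1$ if the denominator is zero.
\end{itemize}

Between treatment switches, (\ref{system}) has constant coefficients and is solved by a matrix exponential. For $r=1$,
\begin{equation}\label{first}
w(T)=\frac1b\int_\sigma^T\exp\Big(-\frac1b\int_u^TB_t\,dt\Big)\,du .
\end{equation}
This measures, in units of $b$, how far back one must look to find about $b$ units of time at the current treatment level. A patient whose MI followed a rare bout of exercise gets a large weight, because that bout must represent a long stretch of person-time. The variables $y_1,\dots,y_{r-1}$ supply higher-order corrections, and for $r\ge2$ a weight can be negative.

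\section{The Trial Estimand}

Following SHR, consider a trial that randomizes treatment at time $t$ among subjects who have survived to $t$ under their natural treatment. The immediate hazard in arm $a$ is $E\{\lambda^a(t)S(t)\}/E\{S(t)\}$. The trial's hazard ratio is therefore $\rho_t=E\{\lambda^1(t)S(t)\}/E\{\lambda^0(t)S(t)\}$. We pool these trials over time:
\begin{equation}\label{estimand}
\rho=\frac{\theta_1}{\theta_0},\qquad\theta_a=\int_0^1\varphi(t)\,E\{\lambda^a(t)S(t)\}\,dt .
\end{equation}
Thus $\rho$ is a weighted average of the $\rho_t$. If $\rho_t$ is constant, as in SHR, then $\rho$ is that constant for every $\varphi$. The estimand refers to all survivors in the cohort, although only cases are sampled.

\section{Estimation of the Trial Hazard Ratio from Cases}

\subsection{Assumptions}

Let $h\in(0,1]$, $\kappa\in(0,1/4]$, $\Lambda\in(0,1]$, $s>0$ and $M\ge15$. Our only assumption on the treatment process is that, for all $v$, $a$ and $t\ge0$,
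\begin{equation}\label{switch}
\textbf{Switching: }\quad P_v\{N_a(t+h)-N_a(t)\ge\kappa h\mid\bar A_t\}\ge\tfrac12 .
\end{equation}
In the MI study, take $h$ to be a week. The assumption holds with $\kappa=1/168$ if, whatever their history, subjects have at least an even chance of an exposed hour in the coming week, and likewise of an unexposed hour. Treatment may have trends and seasons that differ between subjects. It may have long memory, follow a fixed schedule, or be shared by all subjects. Treatments given only once, or taken continuously for long periods, do not satisfy (\ref{switch}) with small $h$.

Next, let $Z=Z(V)\in(0,\Lambda]$ be the subject's overall level of risk. Its distribution is unrestricted.
\begin{equation}\label{bounded}
\textbf{Bounded Hazards: }\quad\lambda^a(t)\le MZ\ \text{ for all }a,t,\qquad\min\{\theta_0,\theta_1,P(T\le1)\}\ge E(Z)/M .
\end{equation}
The second part keeps the population quantities from degenerating. Individual hazard ratios can take any value and can change over time. A rare outcome corresponds to small $\Lambda$, but we allow $\Lambda=1$, in which case most of the cohort may have the outcome.

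Finally, put $k=\lceil s\rceil-1$ and $\alpha=s-k\in(0,1]$. Let $\|f\|_{C^s}$ be the largest of $\sup|f|,\dots,\sup|f^{(k)}|$ and the $\alpha$-H\"older constant of $f^{(k)}$.
\begin{equation}\label{smooth}
\textbf{Slowly Varying Hazards: }\quad\|\lambda^a\|_{C^s}\le MZ\ \text{ almost surely, for }a=0,1 .
\end{equation}
Progressive heart disease that raises a patient's risk, makes exercise more dangerous and also discourages exercise is compatible with (\ref{smooth}). Such a process violates (a), (b) and (c) simultaneously. A cup of coffee that prompts exercise and briefly raises risk is not compatible with (\ref{smooth}) for moderate $M$.

Let $\mathcal P=\mathcal P(s,M,h,\kappa,\Lambda)$ be the set of all laws of $(V,A,\lambda^0,\lambda^1)$ satisfying (\ref{switch})--(\ref{smooth}). We tune the estimator by choosing a time scale $\ell$ and setting
\begin{equation}\label{tuning}
r\ge s,\qquad h\le\ell\le1,\qquad b=\kappa\ell,\qquad\eps=\frac{3^{-r}}{24\,\ell}.
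\end{equation}
This requires only upper bounds on $s$ and $h$ and a lower bound on $\kappa$.

\subsection{The minimax rate}

The constants $C,c>0$ below depend only on $s$, $r$, $M$ and $\varphi$. In particular they do not depend on $n$, $h$, $\kappa$ or $\Lambda$. The proof of the following theorem is in Appendices 1 and 2.

\begin{theorem}\label{main}
(i) Under the tuning (\ref{tuning}), for every $n\ge1$,
\[
\sup_{P\in\mathcal P}E\min(1,|\hat\rho-\rho|)\le C\big\{(\kappa n)^{-1/2}+\ell^s+\Lambda\ell+\kappa^{-1}e^{-\eps W/2}\big\}.
\]
(ii) Every estimator $\tilde\rho$ based on $n$ cases satisfies
\[
\sup_{P\in\mathcal P}E\min(1,|\tilde\rho-\rho|)\ge c\min\big\{1,\ (\kappa n)^{-1/2}+h^s+\Lambda h\big\}.
\]
Hence $\hat\rho$ with $\ell=h$ and $W=\infty$ is minimax up to a constant factor.

\noindent(iii) There are two laws in $\mathcal P$ that give the same distribution of the cohort data and whose values of $\rho$ differ by at least $c(h^s+\Lambda h)$.
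\end{theorem}

The last term in (i) is at most $h^s$ when $\ell=h$ and $W\ge(2/\eps)\log\{1/(\kappa h^s)\}$. A look-back of logarithmically many switching periods therefore suffices. By (iii), recruiting controls or following the entire cohort cannot improve the order of the worst-case bias.

To see why the weights work, take $W=\infty$, fix $a$, and run (\ref{system}) with $B_t=\ind\{A_t=a\}$ over all of $[0,1]$. Integrating against the density of $T$ gives
\begin{equation}\label{bias}
\theta_a-P(T\le1)\,E_c(X_a)=E\int_0^1\{1-B_tw(t)\}\,\varphi(t)\lambda^a(t)S(t)\,dt .
\end{equation}
The unknown $P(T\le1)$ cancels in the ratio. So we need the weighted time at level $a$ to represent all time, subject by subject. This is a problem of numerical integration, with one obstacle. The usual high-order rules weight a treated spell according to when the next spells occur, and for a case they never do.

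The system (\ref{system}) uses feedback in place of that information. Its last equation says that $b\,y_{r-1}(t)=\int_0^t(1-Bw)$, the person-time not yet represented. When this deficit grows, later weights increase to make it up. We prove that the first $r$ repeated integrals of $1-Bw$ remain of order $\ell,\ell^2,\dots,\ell^r$ for every process satisfying (\ref{switch}). Integration by parts then bounds (\ref{bias}) for all smooth hazards at once, which is why the dependence between hazards and treatment does not matter.

\subsection{Confidence intervals}

A standard error for $\log\hat\rho$ is given by
\[
\widehat{\mathrm{se}}^{\,2}=\frac{\sum_iX_{1i}^2}{(\sum_iX_{1i})^2}+\frac{\sum_iX_{0i}^2}{(\sum_iX_{0i})^2}.
\]
The next theorem is proved in Appendix 3.

\begin{theorem}\label{clt}
Fix $s,r,M,\kappa$ and $\varphi$. Let $h,\Lambda,\ell,W$ and the law $P\in\mathcal P$ depend on $n$. Assume (\ref{tuning}) and $\sqrt n\,(\ell^s+\Lambda\ell+e^{-\eps W/2})\to0$.

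\noindent(i) $(\log\hat\rho-\log\rho)/\widehat{\mathrm{se}}$ converges in distribution to $N(0,1)$.

\noindent(ii) Suppose also that $h/\ell\to0$. Suppose there are a fixed $M'$ and functions $p_a(t,v)\in[\kappa,1]$, $M'$-Lipschitz in $t$, such that for all $v$, $a$ and $0\le u\le t\le1$,
\begin{equation}\label{average}
E_v\Big|\int_u^t\Big(\frac{\ind\{A_z=a\}}{p_a(z,v)}-1\Big)dz\Big|^4\le M'h^2(t-u)^2 .
\end{equation}
Let $X_a^*=\varphi(T)\ind\{A_T=a\}/p_a(T,V)$. Then $E_c(X_a-X_a^*)^2\to0$, and
\[
n\,\widehat{\mathrm{se}}^{\,2}-\sum_{a=0}^1\frac{E_c\{(X_a^*)^2\}}{\{E_c(X_a^*)\}^2}\overset{p}{\to}0 .
\]
\end{theorem}

Condition (\ref{average}) says that $p_a(t,v)$ is the subject's local frequency of level $a$, with fluctuations that average out on time scale $h$. The sum in (ii) is the asymptotic variance, on the log scale, of the inverse probability weighted estimator that knows these frequencies. To first order, not knowing them costs no precision. Whenever $h^s+\Lambda h=o(n^{-1/2})$, the tuning conditions of both parts are met by taking $W=\infty$ and letting $\ell/h$ grow slowly enough.

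\section{Analysis of Remaining Sources of Bias}

\subsection{Depletion of susceptibles within a treatment spell}\label{depletion}

The quantity $\Lambda h$ is the order of the risk during one switching period. It can be small even when the outcome is common over follow-up. The following example shows that it cannot be removed, even with constant individual hazards, Markov treatment and only baseline confounding.

Let $V$ equal $1-\delta$ or $1+\delta$ with probability $1/2$ each. Everyone starts untreated. Given $V$, treatment starts at rate $qV$ and stops at rate $2q/V$, and
\begin{equation}\label{example}
\lambda^0=\Lambda+q(1-V),\qquad\lambda^1=\Lambda+2q(1-1/V).
\end{equation}
Here $q>0$, and $\delta\in[0,1)$ is small enough for both hazards to be positive. When $\delta=0$, treatment has no effect on anyone. The construction is a Doob transform of that null process.

The total rate of leaving a level, by switching or by the outcome, is $q+\Lambda$ when untreated and $2q+\Lambda$ when treated, whatever $V$ is. By time $t$, the number of starts minus the number of stops equals $A_t$. Hence, given $V$, the likelihood of a treatment history together with survival to $t$ is $V^{A_t}$ times its value for $\delta=0$. An outcome at $t$ contributes the further factor $\lambda^{A_t}$. Since
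\[
E(V)=1,\qquad E(\lambda^0)=\Lambda,\qquad E(V\lambda^1)=\Lambda ,
\]
the distribution of the cohort data does not depend on $\delta$.

The trial estimand does depend on $\delta$. Let $\pi(t)=(1-e^{-3qt})/3\le1/3$, which is $P(A_t=1)$ when $\delta=0$. Given $V$, the probabilities of being alive and untreated, and alive and treated, are $e^{-\Lambda t}\{1-\pi(t)\}$ and $Ve^{-\Lambda t}\pi(t)$. Using $E(1/V)=1/(1-\delta^2)$ and $E(V^2)=1+\delta^2$, we obtain
\begin{align*}
E\{\lambda^1S(t)\}&=e^{-\Lambda t}\Big[\Lambda-\frac{2q\delta^2}{1-\delta^2}\{1-\pi(t)\}\Big],\\
E\{\lambda^0S(t)\}&=e^{-\Lambda t}\big[\Lambda-q\delta^2\pi(t)\big].
\end{align*}
The second expression is at most $\Lambda e^{-\Lambda t}$ and exceeds the first by at least $q\delta^2e^{-\Lambda t}$. Therefore
\begin{equation}\label{gap}
1-\rho\ge q\delta^2/\Lambda .
\end{equation}
With $q$ of order $1/h$ and $\delta$ of order $\Lambda/q$, the trial finds a protective effect of order $\Lambda h$. Yet no amount of data on treatments and outcomes distinguishes this population from one in which treatment does nothing.

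SHR traced a bias of the Mantel-Haenszel estimator to selection on survival. The example shows that, once effects are heterogeneous, such selection limits every estimator.

\subsection{Effect heterogeneity when hazards are not smooth}

The weights also work in the traditional setting, where hazards are irregular but treatment is stable. Call a stratum $v$ \emph{stationary} if, under $P_v$, the process $A$ is stationary and independent of $(\lambda^0,\lambda^1)$. This is a strong form of (b) and (c). Call it \emph{smooth on average} if $t\mapsto E_v\{\lambda^a(t)\mid A\}$ has $C^s$ norm at most $MZ$ almost surely, for both $a$. This allows rough fluctuations in risk that are unrelated to treatment. The proof of the following is in Appendix 4.

\begin{theorem}\label{rough}
Suppose $\varphi$ vanishes on $[0,W]$.

\noindent(i) Suppose that every stratum is stationary, that $\theta_0,\theta_1>0$, and that $\int_0^1\max_a\lambda^a(t)\,dt\le\zeta$ almost surely. Assumptions (\ref{switch})--(\ref{smooth}) are not required. Take $r=1$ and any $b>0$, and put
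\[
\omega_a=\frac{E\{e^{-N_a(W)/b}\int\varphi\lambda^a\,dt\}}{E\{\int\varphi\lambda^a\,dt\}} .
\]
If $\omega_0,\omega_1<1$, then as $n\to\infty$, almost surely,
\[
\hat\rho\to\rho\,\tau\,\frac{1-\omega_1}{1-\omega_0}\qquad\text{for a constant $\tau$ with }|\log\tau|\le2\zeta .
\]
(ii) Assume (\ref{switch}), (\ref{bounded}) and (\ref{tuning}), and suppose each stratum is either stationary or smooth on average. Then
\[
E\min(1,|\hat\rho-\rho|)\le C\big\{(\kappa n)^{-1/2}+\ell^s+\Lambda+\kappa^{-1}e^{-\eps W/2}\big\}.
\]
The term $\ell^s$ can be omitted if every stratum is stationary.
\end{theorem}

In (i), $\omega_a$ is small when the look-back window usually contains much more than $b$ units of time at level $a$. So for a rare outcome, the simple weight (\ref{first}) removes the bias from effect heterogeneity. SHR give an example with two equally large groups, with hazard ratios 2 and 10, untreated hazards in the ratio $2:1$, and treatment probabilities 0.8 and 0.5. The trial estimand is 4.67, while the Mantel-Haenszel estimator converges to 5.5 however rare the outcome is. For any stationary treatment process with those probabilities, the limit of $\hat\rho$ tends to 4.67 as $\zeta,\omega_0,\omega_1\to0$.

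Part (ii) is a form of double robustness. For a rare outcome, each stratum needs either stable treatment or smooth hazards, and the analyst does not need to know which.

\section{Discussion}

We have determined the order of the best possible error in estimating the trial hazard ratio from case-crossover data when treatment switches quickly and hazards change slowly. Two conclusions follow.

First, conditions (a)--(d) are not requirements of the design. Under (\ref{switch})--(\ref{smooth}), a different analysis of the cases' treatment histories tolerates heterogeneous effects, individual time trends, unmeasured time-varying confounding and a common outcome.

Second, what limits the design is what happens within one treatment spell. Hazards must be predictable across a spell, and few subjects may fail during one. Cohort data face the same two limits.

The results also cover effects that persist for a short known time $d$. Let $B_t$ indicate that treatment has equalled $a$ throughout $[t-d,t]$, use $B_T$ in place of $\ind\{A_T=a\}$, and extend the look-back by $d$. The proof of Theorem \ref{main}(i) is unchanged if (\ref{switch}) holds for these indicators, and the hazard equals $\lambda^a$ when $B_t=1$ and is at most $MZ$ otherwise.

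There are several limitations. The estimator needs the treatment history over a window, as recorded by a diary, a device or a registry, whereas the Mantel-Haenszel estimator needs only a few control times. Our assumptions and those of SHR are not nested. In particular, we do not remove the bias they found from a brief condition, such as a clot, that makes the outcome likely within a single spell. Our lower bounds use heterogeneous effects, so they do not preclude better rates under a constant effect. Finally, the constant in (\ref{tuning}) was chosen to keep the proof short and is conservative for $r\ge2$. We have not studied finite-sample performance or data-driven tuning.

For practitioners, the main question to ask of a proposed study is whether treatment changes much faster than the risk factors associated with it. When it does, the design can support estimation of the effect as well as a test of the null.

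\section*{Appendix 1: Proof of Theorem 1(i)}

Fix $a$ and $v$, and let $B_t=\ind\{A_t=a\}$. Assume (\ref{switch}) and (\ref{tuning}). Write $\|\cdot\|_p$ for the norm of $L^p(P_v)$. A process is \emph{adapted} if its value at $t$ is a jointly measurable function of $t$ and $\bar A_t$. Put $\gamma=\eps/2$, and note that $\gamma\le1/(20\ell)$ and $b\eps=\kappa3^{-r}/24$.

For a starting time $\sigma\ge0$ and $t\ge\sigma$, define
\begin{gather*}
Gf(t)=\eps\int_\sigma^te^{-\eps(t-u)}f(u)\,du,\qquad H=I-G,\qquad D=\sum_{j=1}^{r-1}H^j,\\
K(u,t)=\exp\Big(-\frac1b\int_u^tB_z\,dz\Big),\qquad Rf(t)=\frac1b\int_\sigma^tK(u,t)f(u)\,du,\qquad L=b\eps RD .
\end{gather*}
We add a subscript $\sigma$ when the starting time matters. The operators $G$ and $H$ commute, and $(Gf)'=\eps Hf$.

Subtracting consecutive equations of (\ref{system}) gives $(y_{j-1}-y_j)'=\eps y_j$. With the zero initial conditions, this means $y_{j-1}-y_j=Gy_{j-1}$, so $y_j=H^jw$. The first and last equations of (\ref{system}) become
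\begin{equation}\label{ode}
bw'=1-Bw+b\eps Dw,\qquad(bH^{r-1}w)'=1-Bw .
\end{equation}
By variation of constants, $w=R1+Lw$. The solution is adapted. By Gr\"onwall's inequality it is bounded by a nonrandom constant on each bounded interval.

Call a positive continuous function $m$ \emph{admissible} if $m(u)\le e^{\gamma(t-u)}m(t)$ whenever $\sigma\le u\le t$. For $p\in\{2,4\}$ and a finite horizon $t_1$, put
\[
[f]=\sup_{\sigma\le t\le t_1}\|f(t)\|_p/m(t).
\]

\begin{lemma}\label{gain}
If $\xi$ is a function of $\bar A_u$, $t\ge u$ and $p\in\{2,4\}$, then
\begin{equation}\label{kernel}
\|K(u,t)\xi\|_p\le1.2\,e^{-(t-u)/(10\ell)}\|\xi\|_p .
\end{equation}
For admissible $m$ and bounded adapted $f$,
\[
[Gf]\le2[f],\qquad[Hf]\le3[f],\qquad[Rf]\le\frac{24}\kappa[f],\qquad[Lf]\le\frac12[f].
\]
In particular, $f=F+Lf$ implies $[f]\le2[F]$.
\end{lemma}

\begin{proof}
Let $x=h/\ell\in(0,1]$. By concavity, $1-e^{-4x}\ge0.8x$. So (\ref{switch}) gives
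\[
E_v\{K(u,u+h)^4\mid\bar A_u\}\le\tfrac12+\tfrac12e^{-4x}\le1-0.4x\le e^{-0.4x}.
\]
The interval $[u,t]$ contains at least $(t-u)/h-1$ consecutive blocks of length $h$, and $K\le1$. Successive conditioning gives
\[
E_v\{K(u,t)^4\mid\bar A_u\}\le e^{0.4}e^{-0.4(t-u)/\ell}.
\]
Conditional Jensen and $e^{0.1}<1.2$ yield (\ref{kernel}).

By Minkowski's integral inequality and admissibility, $[Gf]\le\eps(\eps-\gamma)^{-1}[f]=2[f]$, and hence $[Hf]\le3[f]$. In the same way, (\ref{kernel}) gives
\[
[Rf]\le\frac{1.2}{b}\Big(\frac1{10\ell}-\gamma\Big)^{-1}[f]\le\frac{24}\kappa[f].
\]
Thus $[Lf]\le3^{-r}\sum_{j=1}^{r-1}3^j[f]\le[f]/2$. The last claim follows because $[f]$ is finite.
\end{proof}

From now on, let $w^\sigma$ be the weight process started at $\sigma$, and let $w=w^0$. Define $x_0=1-Bw$ and $x_j(t)=\int_0^tx_{j-1}(u)\,du$.

\begin{lemma}\label{weights}
The following hold for all $t\ge\sigma\ge0$, uniformly in $v$.
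\begin{enumerate}
\item[(a)] $\|w^\sigma(t)\|_4\le48/\kappa$.
\item[(b)] $\int_0^1E_v|x_0|\,dt\le C$ and $\int_0^1E_v(Bw^2)\,dt\le C/\kappa$.
\item[(c)] $\|x_j(t)\|_4\le C\ell^j$ for $1\le j\le r$.
\item[(d)] $\|w(t)-w^\sigma(t)\|_4\le C\kappa^{-1}e^{-\gamma(t-\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{gain} to $w^\sigma=R1+Lw^\sigma$ with $m=1$ and $p=4$. The horizon is arbitrary.

(b) Let $F=1+b\eps Dw$. By (a) and Lemma \ref{gain}, $\|F(t)\|_4\le C$. By (\ref{ode}), almost everywhere,
\[
b|w|'=\operatorname{sign}(w)F-B|w|,\qquad\tfrac b2(w^2)'=wF-Bw^2 .
\]
Integrate over $[0,1]$ and use $w(0)=0$. This gives $\int B|w|\le\int|F|$ and $\int Bw^2\le\int|wF|$. Now take expectations, using Cauchy-Schwarz and (a) for the second bound.

(c) The second identity in (\ref{ode}) and $(Gf)'=\eps Hf$ show by induction that
\[
x_j=b\,\eps^{1-j}G^{j-1}H^{r-j}w,\qquad1\le j\le r .
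\]
So $\|x_j(t)\|_4\le Cb\,\eps^{1-j}/\kappa\le C\ell^j$.

(d) Use $p=4$ and $m(t)=e^{-\gamma(t-\sigma)}$. For $t\ge\sigma$ we have $H_0f(t)=H_\sigma f(t)-e^{-\eps(t-\sigma)}G_0f(\sigma)$. By induction,
\[
H_0^jw-H_\sigma^jw=-\sum_{i=0}^{j-1}H_\sigma^{j-1-i}\big\{e^{-\eps(\cdot-\sigma)}(G_0H_0^iw)(\sigma)\big\}.
\]
By (a) and Lemma \ref{gain}, $\|(G_0H_0^iw)(\sigma)\|_4\le C/\kappa$. Hence $[D_0w-D_\sigma w]\le C/\kappa$. Variation of constants from time $\sigma$ gives
\[
w-w^\sigma=K(\sigma,\cdot)w(\sigma)+b\eps R_\sigma(D_0w-D_\sigma w)+L_\sigma(w-w^\sigma).
\]
The first two terms on the right have $[\,\cdot\,]\le C/\kappa$, by (\ref{kernel}) and the bound on $R$. The last claim of Lemma \ref{gain} completes the proof.
\end{proof}

\begin{lemma}\label{quad}
Let $f$ and $U$ be random functions on $[0,1]$, arbitrarily dependent on $A$. Suppose $\|f\|_{C^s}\le1$, $|U|\le1$, and $U$ is Lipschitz with a nonrandom constant $\eta\ge0$. Then
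\[
E_v\Big|\int_0^1x_0\,\varphi fU\,dt\Big|\le C(\ell^s+\eta\ell).
\]
\end{lemma}

\begin{proof}
Let $g=\varphi f$, extended by zero to the real line. It has $C^s$ norm at most $C$ and vanishes near 0 and 1. Put $\psi=g^{(k)}$. Integrating by parts $k$ times gives
\[
\int_0^1x_0gU=(-1)^k\int_0^1x_k\psi U+\sum_{j=1}^k(-1)^j\int_0^1x_jg^{(j-1)}U' .
\]
Let $\psi_\ell(t)=\ell^{-1}\int_t^{t+\ell}\psi$. Then $|\psi_\ell|\le C$, $|\psi-\psi_\ell|\le C\ell^\alpha$ and $|\psi_\ell'|\le C\ell^{\alpha-1}$. Since $\psi_\ell(1)=0$ and $x_{k+1}(0)=0$,
\[
\int_0^1x_k\psi U=\int_0^1x_k(\psi-\psi_\ell)U-\int_0^1x_{k+1}(\psi_\ell'U+\psi_\ell U').
\]
Therefore, for every realization,
\[
\Big|\int_0^1x_0gU\Big|\le C\int_0^1\Big(\ell^\alpha|x_k|+\ell^{\alpha-1}|x_{k+1}|+\eta\sum_{j=1}^{k+1}|x_j|\Big)dt .
\]
The right side depends only on the treatment path. As $k+1\le r$ and $k+\alpha=s$, Lemma \ref{weights}(b,c) gives the result.
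\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\mu_a=\theta_a/P(T\le1)$, so that $\rho=\mu_1/\mu_0$. By (\ref{bounded}), both $\theta_a$ and $P(T\le1)$ lie between $E(Z)/M$ and $ME(Z)$. Hence $M^{-2}\le\mu_a\le M^2$. Since $Z$ is a function of $V$, every nonnegative $F(t)=F(t,V,\bar A_t)$ satisfies
\begin{equation}\label{transfer}
E_c\{B_TF(T)\}=\frac{E\int_0^1B_tF(t)\lambda^a(t)S(t)\,dt}{P(T\le1)}\le M^2\sup_v\int_0^1E_v\{B_tF(t)\}\,dt .
\end{equation}

Let $X_a^\circ$ be the version of $X_a$ with $W=\infty$. Apply Lemma \ref{quad} to (\ref{bias}) within each stratum, with $f=\lambda^a/(MZ)$, $U=S$ and $\eta=M\Lambda$. This gives
\begin{equation}\label{mean}
|E_c(X_a^\circ)-\mu_a|\le C(\ell^s+\Lambda\ell).
\end{equation}
Note that $X_a=X_a^\circ$ when $T\le W$. By (\ref{transfer}) and Lemma \ref{weights}(b,d),
\begin{equation}\label{second}
E_c\{(X_a^\circ)^2\}\le C/\kappa,\qquad E_c\{(X_a-X_a^\circ)^2\}\le C\kappa^{-2}e^{-\eps W}.
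\end{equation}
So the sample mean $\hat\mu_a=n^{-1}\sum_iX_{ai}$ satisfies
\[
E|\hat\mu_a-\mu_a|\le C\{(\kappa n)^{-1/2}+\ell^s+\Lambda\ell+\kappa^{-1}e^{-\eps W/2}\}.
\]
If $|\hat\mu_0-\mu_0|\le\mu_0/2$, then $|\hat\rho-\rho|\le2(|\hat\mu_1-\mu_1|+\rho|\hat\mu_0-\mu_0|)/\mu_0$. Otherwise $1\le2|\hat\mu_0-\mu_0|/\mu_0$. In both cases $\min(1,|\hat\rho-\rho|)\le C\sum_a|\hat\mu_a-\mu_a|$.
\end{proof}

\section*{Appendix 2: Proof of Theorem 1(ii) and (iii)}

We construct three pairs of laws. Each law has $Z=\Lambda$ and hazards in $[\Lambda/2,2\Lambda]$, with $C^s$ norm at most $2\Lambda$. Then $S\ge e^{-2}$, so $\theta_0$, $\theta_1$ and $P(T\le1)$ are at least $\Lambda/(2e^2)\ge\Lambda/15$. Thus (\ref{bounded}) and (\ref{smooth}) hold, and only (\ref{switch}) needs checking.

\medskip\noindent\emph{The term $\Lambda h$.} In the example of Section \ref{depletion}, take $q=400/h$, and compare $\delta=0$ with $\delta=\Lambda/(10q)\le1/4000$. By (\ref{example}), both hazards are constants within $\Lambda/4$ of $\Lambda$.

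Given $V$, the treatment chain has equilibrium probability $\bar\pi=V^2/(V^2+2)\in[0.33,0.34]$, and its two rates sum to at least $2q$. Hence, for $u,z\ge t$,
\[
E\{(A_u-\bar\pi)(A_z-\bar\pi)\mid V,\bar A_t\}\le e^{-2q|u-z|}.
\]
The treated fraction of $[t,t+h]$ therefore has conditional mean squared distance at most $1/(qh)=1/400$ from $\bar\pi$. By Chebyshev's inequality it is within 0.08 of $\bar\pi$ with probability greater than $1/2$. On that event each level occupies at least $h/4\ge\kappa h$ units of time, so (\ref{switch}) holds.

The two laws give the same distribution of the cohort data. By (\ref{gap}), their values of $\rho$ differ by at least $\Lambda h/40000$.

\medskip\noindent\emph{The term $h^s$.} Let $V$ be uniform on $[0,1]$, and let $A_t=1$ when the fractional part of $t/h+V$ is less than $1/2$. Every interval of length $h$ is half treated, so (\ref{switch}) holds. Let $\chi$ be a smooth nonnegative function of period 1 that vanishes on $[0,1/2]$ and is not identically zero. Set
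\[
\lambda^0=\Lambda,\qquad\lambda^1(t)=\Lambda\{1+\delta h^s\chi(t/h+V)\}.
\]
The $C^s$ norm of $t\mapsto h^s\chi(t/h+V)$ is bounded by a constant $C_1$ that does not depend on $h\le1$ or $V$. Compare $\delta=0$ with $\delta=1/C_1$. Under both laws $\lambda^{A_t}(t)=\Lambda$, so the cohort data have the same distribution. Averaging over $V$ gives $\rho=1+\delta h^s\int_0^1\chi$.

Choosing whichever of these two pairs has the larger gap proves (iii).

\medskip\noindent\emph{The term $(\kappa n)^{-1/2}$.} Let $V$ again be uniform, and let $A_t=1$ when the fractional part of $t/h+V$ is less than $\kappa$. Then (\ref{switch}) holds and $N_1(1)\le2\kappa$. Set $\lambda^0=\Lambda$ and $\lambda^1=\Lambda(1+\delta)$, so that $\rho=1+\delta$. Compare $\delta=0$ with $\delta=\min\{1,(\kappa n)^{-1/2}\}/6$.

The data on a case are a function of $(V,T)$. Among cases, the likelihood ratio of $(V,T)$ is proportional to
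\[
\xi=(1+\delta A_T)\exp\{-\Lambda\delta N_1(T)\}.
\]
We have $\xi\ge e^{-1/2}$ and $|\xi-1|\le\delta(A_T+2\kappa)$. Under the null law, $V$ and $T$ are independent, so $E_c(A_T)=\kappa$. The chi-squared divergence for one case is therefore at most
\[
\frac{E_c(\xi-1)^2}{(E_c\xi)^2}\le e\,\delta^2(\kappa+8\kappa^2)\le9\kappa\delta^2 .
\]
The Kullback-Leibler divergence for $n$ cases is then at most $9n\kappa\delta^2\le1/4$. By Pinsker's inequality, the total variation distance is less than $1/2$.

\medskip\noindent\emph{Conclusion.} The loss $\min(1,|x-y|)$ is a metric. Suppose two laws have estimands $\rho$ and $\rho'$, and their data distributions are at total variation distance at most $1/2$. Integrating the triangle inequality against the minimum of the two data densities shows that the two risks of any estimator sum to at least $\min(1,|\rho-\rho'|)/2$. Applying this to each of the three pairs proves (ii). \qed

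\section*{Appendix 3: Proof of Theorem 2}

In this appendix, constants may also depend on $\kappa$ and $M'$.

(i) By (\ref{transfer}) and Lemma \ref{weights}(a), $E_c(X_a^4)\le C$. By (\ref{mean}) and (\ref{second}), $E_c(X_a)=\mu_a+o(n^{-1/2})$, which is bounded away from zero and infinity. Put $\Delta=X_1/E_c(X_1)-X_0/E_c(X_0)$. It has mean zero and bounded fourth moment. Because $X_0X_1=0$, its variance is
\[
\nu_n^2=\sum_a\frac{E_c(X_a^2)}{\{E_c(X_a)\}^2}\in[2,C].
\]
With probability tending to one, both sample means are positive. A Taylor expansion gives
\[
\sqrt n(\log\hat\rho-\log\rho)=n^{-1/2}\sum_i\Delta_i+o_p(1).
\]
By Chebyshev's inequality, $n\,\widehat{\mathrm{se}}^{\,2}-\nu_n^2\to0$ in probability. Lyapunov's central limit theorem now gives (i).

(ii) Fix $a$ and $v$, take $\sigma=0$, and let $w^*(t)=1/p_a(t,v)$. This function is nonrandom, bounded and Lipschitz, with constants uniform in $v$. By (\ref{ode}),
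\begin{equation}\label{oracle}
w-w^*=-K(0,\cdot)w^*(0)+R(1-Bw^*)+R\{b\eps Dw^*-b(w^*)'\}+L(w-w^*).
\end{equation}
Use $p=2$, horizon 1, and the admissible function $m(t)=(h/\ell)^{1/2}+\ell+e^{-\gamma t}$. We show that each of the first three terms on the right has $[\,\cdot\,]\le C$.

For the first term this follows from (\ref{kernel}). For the third, integration by parts gives
\[
Hw^*(t)=e^{-\eps t}w^*(0)+\int_0^te^{-\eps(t-u)}(w^*)'(u)\,du .
\]
So $[Hw^*]\le C$. Also $[b(w^*)']\le C$, and Lemma \ref{gain} gives the bound.

For the second term, fix $t$ and put $J(u)=\int_u^t(1-Bw^*)$. Then
\[
R(1-Bw^*)(t)=\frac1bK(0,t)J(0)+\frac1{b^2}\int_0^tB_uK(u,t)J(u)\,du .
\]
By H\"older's inequality, (\ref{kernel}) and (\ref{average}),
\[
\|K(u,t)J(u)\|_2\le C\{h(t-u)\}^{1/2}e^{-(t-u)/(10\ell)}.
\]
It follows that $\|R(1-Bw^*)(t)\|_2\le C(h/\ell)^{1/2}$.

Applying Lemma \ref{gain} to (\ref{oracle}) gives $\|w(t)-w^*(t)\|_2\le Cm(t)$. Since $\ell\to0$ and $h/\ell\to0$, this tends to zero uniformly in $v$ and in $t$ in the support of $\varphi$. By (\ref{transfer}) and (\ref{second}), $E_c(X_a-X_a^*)^2\to0$. So $X_a$ may be replaced by $X_a^*$ in $\nu_n^2$ with error $o(1)$. \qed

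\section*{Appendix 4: Proof of Theorem 3}

(i) Let $t\ge W$. By (\ref{first}) and stationarity,
\begin{align*}
E_v\{B_tw^{t-W}(t)\}&=\frac1b\int_0^WE_v\Big\{B_t\exp\Big(-\frac1b\int_{t-u}^tB_z\,dz\Big)\Big\}du\\
&=E_v\int_0^W\frac{B_u}b\,e^{-N_a(u)/b}\,du=1-E_v\,e^{-N_a(W)/b}.
\end{align*}
This is a smoothed, truncated form of Kac's identity. Let $\tilde\theta_a=E\int\varphi\lambda^a\,dt$. Since $A$ and the hazards are independent given $V$,
\[
E\int_W^1\varphi(t)B_tw^{t-W}(t)\lambda^a(t)\,dt=(1-\omega_a)\tilde\theta_a .
\]
The weights are nonnegative and $e^{-\zeta}\le S\le1$. Hence both
\[
\frac{P(T\le1)E_c(X_a)}{(1-\omega_a)\tilde\theta_a}\qquad\text{and}\qquad\frac{\theta_a}{\tilde\theta_a}
\]
lie in $[e^{-\zeta},1]$. The weights are at most $W/b$, so $\hat\rho\to E_c(X_1)/E_c(X_0)$ almost surely. Taking ratios proves (i).

(ii) In the proof of Theorem \ref{main}(i), assumption (\ref{smooth}) was used only for (\ref{mean}). It is enough to replace that bound. Since $0\le1-S\le M\Lambda$, Lemma \ref{weights}(b) shows that replacing $S$ by 1 changes the contribution of stratum $v$ to (\ref{bias}) by at most $C\Lambda Z$. It remains to bound
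\[
I_v=E_v\int_0^1x_0\,\varphi\lambda^a\,dt .
\]

If $v$ is smooth on average, condition on $A$ and apply Lemma \ref{quad} with $U=1$. This gives $|I_v|\le CZ\ell^s$.

If $v$ is stationary, then $I_v=\int\varphi(t)E_v\{x_0(t)\}E_v\{\lambda^a(t)\}\,dt$. The number $c_v=1-E_v\{B_tw^{t-W}(t)\}$ is the same for all $t\ge W$. By Lemma \ref{weights}(d),
\[
|E_v\{x_0(t)\}-c_v|\le C\kappa^{-1}e^{-\gamma W}\qquad(t\ge W).
\]
The average of $E_v\{x_0(t)\}$ over $[W,t_1]$ is $E_v\{x_1(t_1)-x_1(W)\}/(t_1-W)$. By Lemma \ref{weights}(c), it tends to zero as $t_1\to\infty$. Therefore $|c_v|\le C\kappa^{-1}e^{-\gamma W}$, and so $|I_v|\le CZ\kappa^{-1}e^{-\gamma W}$.

Integrating over $v$ and dividing by $P(T\le1)\ge E(Z)/M$ gives the required replacement for (\ref{mean}). \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Blackwell, M. and Yamauchi, S. (2021). Adjusting for unmeasured confounding in marginal structural models with propensity-score fixed effects. arXiv:2105.03478.
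\item Chernozhukov, V., Fern\'andez-Val, I., Hahn, J. and Newey, W. (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81, 535--580.
\item Chitour, Y. and Sigalotti, M. (2010). On the stabilization of persistently excited linear systems. \emph{SIAM Journal on Control and Optimization} 48, 4032--4055.
\item Daubechies, I. and DeVore, R. (2003). Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Annals of Mathematics} 158, 679--710.
\item Denz, R., Saatkamp, F., Meiszl, K. and Timmesfeld, N. (2026). The symmetric pair matching design: a self-controlled method with automatic adjustment for time effects. arXiv:2608.25979.
\item Farrington, C. P., Whitaker, H. J. and Hocine, M. N. (2009). Case series analysis for censored, perturbed, or curtailed post-event exposures. \emph{Biostatistics} 10, 3--16.
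\item Greenland, S. (1996). Confounding and exposure trends in case-crossover and case-time-control designs. \emph{Epidemiology} 7, 231--239.
\item Haldane, J. B. S. (1945). On a method of estimating frequencies. \emph{Biometrika} 33, 222--225.
\item Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. \emph{Bulletin of the American Mathematical Society} 53, 1002--1010.
\item Kubota, K., Kelly, T.-L., Sato, T., Pratt, N., Roughead, E. and Yamaguchi, T. (2021). A novel weighting method to remove bias from within-subject exposure dependency in case-crossover studies. \emph{BMC Medical Research Methodology} 21, 214.
\item Lumley, T. and Levy, D. (2000). Bias in the case-crossover design: implications for studies of air pollution. \emph{Environmetrics} 11, 689--704.
\item Maclure, M. (1991). The case-crossover design: a method for studying transient effects on the risk of acute events. \emph{American Journal of Epidemiology} 133, 144--153.
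\item Mittleman, M. A., Maclure, M., Tofler, G. H., Sherwood, J. B., Goldberg, R. J. and Muller, J. E. (1993). Triggering of acute myocardial infarction by heavy physical exertion. \emph{New England Journal of Medicine} 329, 1677--1683.
\item Navidi, W. (1998). Bidirectional case-crossover designs for exposures with time trends. \emph{Biometrics} 54, 596--605.
\item Shahn, Z., Hern\'an, M. A. and Robins, J. M. (2023). A formal causal interpretation of the case-crossover design. \emph{Biometrics} 79, 1330--1343. arXiv:2005.00221.
\item Suissa, S. (1995). The case-time-control design. \emph{Epidemiology} 6, 248--253.
\item Vines, S. K. and Farrington, C. P. (2001). Within-subject exposure dependency in case-crossover studies. \emph{Statistics in Medicine} 20, 3039--3049.
\item Wang, S., Linkletter, C., Maclure, M., et al. (2011). Future cases as present controls to adjust for exposure trend bias in case-only studies. \emph{Epidemiology} 22, 568--574.
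\end{list}

\end{document}
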